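# Optimal stability from one measurement in the anisotropic Calderón problem for Painlevé–Liouville manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g=\alpha^4(dx^2+g_K)$ be a Painlevé–Liouville metric on $M=[0,1]\times K$. Daudé, Kamran and Nicoleau proved that, when $g_K$ is known, the Dirichlet-to-Neumann map determines $\alpha$ with modulus $(\ln\frac1\epsilon)^{-\theta}$ for some $\theta<1$. We show that a single pair of Cauchy data on one end of the cylinder determines both $\alpha$ and $g_K$. The applied voltage is explicit and depends only on the smooth manifold $K$. For metrics bounded in $C^s$, $s>2$, we obtain $\|g-\tilde g\|_{C^t(M)}\le C(\ln\frac1\epsilon)^{-(s-t)}$ up to the inaccessible end. The metric $g_K$ is Hölder stable up to a scale factor, which is determined at the rate $(\ln\frac1\epsilon)^{-s-1}$. Both logarithmic exponents are optimal. If $K$ is a sphere, we assume that the transversal volume forms are proportional on some open set. Finitely many measurements on the two ends remove this assumption.

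*Keywords.* Anisotropic Calderón problem, single measurement, optimal stability, Painlevé manifolds, Weyl–Titchmarsh functions.

## 1. Introduction

The anisotropic Calderón problem asks whether the Dirichlet-to-Neumann (DN) map of a compact Riemannian manifold with boundary determines its metric. Daudé, Kamran and Nicoleau [DKN26] studied its stability on a class of cylinders where the Laplace equation separates. We find the exact rate of stability in this class, and show that one boundary voltage is enough to achieve it.

Let $K$ be a smooth closed connected manifold of dimension $d=n-1\ge2$. On $M=[0,1]\times K$, with ends $\Gamma_j=\{j\}\times K$, consider metrics

$$g=\alpha^4(x,\omega)\,g_0,\qquad g_0=dx^2+g_K,\qquad \alpha>0. \tag{1.1}$$

We write $dV$ for the volume density of $g_K$. Hölder and Sobolev norms refer to a fixed smooth background metric.

**Definition 1.1** ([DKN26]). The metric (1.1) is *Painlevé–Liouville* if $w=\alpha^{n-2}$ satisfies

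$$q:=\frac{\Delta_{g_0}w}{w}=\phi_1(x)+\phi_2(\omega).$$

We normalize $\phi_1(0)=0$. For $s>2$ and $B>0$, we denote by $\mathcal P(s,B)$ the set of these metrics with $\|g\|_{C^s(M)}+\|g^{-1}\|_{C^0(M)}\le B$.

If $\Delta_gu=0$ and $u|_{\partial M}=h$, the DN map is defined by

$$\langle\Lambda_gh,u'|_{\partial M}\rangle=\int_Mg(\nabla u,\nabla u')\,dvol_g,\qquad u'\in H^1(M).$$

Thus $\Lambda_gh$ is the boundary current density. The partial map $\Lambda_g^{ij}$ applies a voltage on $\Gamma_i$, grounds the other end, and records the current on $\Gamma_j$.

We now describe the voltage. Cover $K$ by finitely many compact sets $K_i$, each contained in a chart. For each of them choose a smooth cutoff, supported in the chart and equal to $1$ near $K_i$. Let $\Xi=\{e_k+e_l:1\le k\le l\le d\}\subset\mathbb R^d$; a quadratic form is determined by its values on $\Xi$. List all pairs (cutoff, element of $\Xi$) periodically as $(\chi_j,\xi_j)_{j\ge1}$, and put $\psi_j(y)=\xi_j\cdot y$ in the corresponding chart. Let $f_0$ and $\rho$ be smooth real functions, where $0$ is a regular value of $\rho$ and $\Sigma=\{\rho=0\}$ is nonempty. Set

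$$f=f_0+|\rho|+\sum_{j\ge1}\lambda_j^{-3/4}\chi_j\cos(\lambda_j\psi_j),\qquad \lambda_j=j!. \tag{1.2}$$

The series is lacunary, so $f\in C^{3/4}(K)\subset H^{1/2}(K)$.

**Hypothesis 1.1.**

i) $g,\tilde g\in\mathcal P(s,B)$ for some $s>2$.

ii) If $K$ is homeomorphic to a sphere, then $dV/d\tilde V$ is constant on a fixed nonempty open set $U\subset K$.

Condition ii) is empty for every other $K$, and it holds whenever $g_K=\tilde g_K$. Our main result is the following.

**Theorem 1.1.** *Assume Hypothesis 1.1, and suppose that*

$$\|\Lambda^{00}_gf-\Lambda^{00}_{\tilde g}f\|_{H^{-1/2}(K)}\le\epsilon,\qquad 0<\epsilon<\tfrac12. \tag{1.3}$$

*Then the following estimates hold, with $C,\theta>0$ depending only on $K,s,B,f,U$.*

*i)* **[Stability of the transversal metric]** *There is $\ell>0$ such that*

$$\|g_K-\ell^2\tilde g_K\|_{C^2(K)}\le C\epsilon^\theta,\qquad |\ell-1|\le C\Big(\ln\frac1\epsilon\Big)^{-s-1}.$$

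*ii)* **[Stability on the whole of $M$]** *For $0\le t\le s$,*

$$\|\alpha-\tilde\alpha\|_{C^t(M)}+\|g-\tilde g\|_{C^t(M)}\le C\Big(\ln\frac1\epsilon\Big)^{-(s-t)}.$$

When both ends are accessible, spheres need no special assumption.

**Theorem 1.2.** *Given $K$, $s>2$ and $B$, there is a finite set $\mathcal F\subset H^{1/2}(\partial M)$ such that the conclusions of Theorem 1.1 hold for all $g,\tilde g\in\mathcal P(s,B)$ with*

$$\max_{h\in\mathcal F}\|(\Lambda_g-\Lambda_{\tilde g})h\|_{H^{-1/2}(\partial M)}\le\epsilon<\tfrac12.$$

*In particular they hold if $\|\Lambda_g-\Lambda_{\tilde g}\|_{H^{1/2}\to H^{-1/2}}\le\epsilon$.*

The logarithmic exponents cannot be increased, even with infinitely many voltages.

**Theorem 1.3.** *Let $g_K$ be any smooth metric on $K$, and let $s>2$. There are $B,c>0$ such that the following hold for all small $\epsilon$.*

*i) There are $g,\tilde g\in\mathcal P(s,B)$, both with transversal metric $g_K$, such that*

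$$\|\Lambda_g-\Lambda_{\tilde g}\|_{H^{1/2}\to H^{-1/2}}\le\epsilon,\qquad \|g-\tilde g\|_{C^t(M)}\ge c\Big(\ln\frac1\epsilon\Big)^{-(s-t)}\quad(0\le t\le s).$$

*ii) There are $g,\tilde g\in\mathcal P(s,B)$, with transversal metrics $g_K$ and $\ell^{-2}g_K$, such that*

$$\|\Lambda^{00}_g-\Lambda^{00}_{\tilde g}\|_{H^{1/2}\to H^{-1/2}}\le\epsilon,\qquad |\ell-1|\ge c\Big(\ln\frac1\epsilon\Big)^{-s-1}.$$

**Remarks.**

1. For uniqueness, a Baire generic voltage in $H^{1/2}(K)$ is enough. For $2<s<3$, the pairs satisfying Hypothesis 1.1 and $\|g-\tilde g\|_{C^0}\ge1/k$ form a compact set in $C^0$. The voltages that distinguish all these pairs therefore form an open set. This set is dense, since it contains every nonzero multiple of (1.2) for every $f_0$. It remains to intersect over countably many $s,B,k,U$.

2. Theorem 1.1 has no analogue for general metrics. Let $g$ be smooth and let $u$ be the solution produced by the voltage. Add $X\otimes X\,dvol_g$ to the conductivity $g^{-1}dvol_g$, where $X\neq0$ is an interior vector field with compact support and $Xu=0$. The Cauchy data of $u$ do not change, while the volume of the associated metric increases.

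3. We do not know whether Hypothesis 1.1 ii) can be dropped from Theorem 1.1. It reflects a real obstruction to boundary determination. The unit ball minus a smaller ball, not necessarily concentric, is Painlevé–Liouville, and its transversal metric depends on the position of the hole through a Möbius map. All these manifolds have the same full DN symbol on the outer sphere.

4. One may also define the DN map as $\partial_\nu u$, without the boundary volume density. That density is Hölder stably determined [KY02]. The two conventions therefore give operator norm errors bounded by powers of each other, and the same logarithmic estimates.

We now compare these results with earlier work. Theorem 1.1 of [DKN26] assumes that $g_K=\tilde g_K$ and $s=2+r$ with $0<r<1$. From the global DN map, it gives $\|\alpha-\tilde\alpha\|_{C^{0,r}(M)}\le C(\ln\frac1\epsilon)^{-\theta}$ for some $\theta<1$. In that setting we obtain the optimal exponent $2$, from one measurement on one end. Theorem 1.2 of [DKN26] treats data on one end. It requires a smallness assumption on $\int_0^1(\phi_1-\tilde\phi_1)$, and its exponent tends to zero near the other end. Neither restriction is needed here. Warped products were studied in [DKN21, Gen22], and [DKN26] announces a study of warped products with variable $g_K$.

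For isotropic conductivities and Euclidean potentials, logarithmic stability goes back to Alessandrini [Ale88] and was refined by Novikov [Nov11]. Mandache [Man01] showed that the logarithm is unavoidable. Caro and Salo [CS14] obtained log-log estimates in admissible geometries. Uniqueness for general smooth metrics and potentials has recently been established in [OAI26, CJLT26, CFKU26]. Those theorems are qualitative and use infinitely many measurements.

One measurement is classically sufficient for a conductivity depending only on depth [Lan33], where the basis that diagonalizes the DN map is known. Other results with one or finitely many measurements concern unknowns described by finitely many parameters [BFS94, KDZ23, APSS26, Pol26, Ran26]. Here the unknowns include arbitrary functions on $K$ of finite smoothness, and the diagonalizing basis is unknown too. The idea of packing many probes into one singular input was used for the wave equation by Helin, Lassas and Oksanen [HLO10].

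The division of the proof into an angular and a radial part is taken from [DKN26]. Section 2 recalls the separation of variables. In Section 3 the series in (1.2) is used to recover the angular operator. In Section 4 the term $|\rho|$ is used to sample the Weyl function, and we prove a sharp one-dimensional estimate. Section 5 completes the proofs of Theorems 1.1 and 1.2, and Section 6 proves Theorem 1.3. Appendix A recalls a spectral multiplier bound.

Throughout, $C,c,\theta$ are positive constants which depend only on the a priori data and may change from line to line. We may assume that $\epsilon$ is small. We use freely the interpolation inequality

$$\|h\|_{C^t}\le C\|h\|_{C^0}^{1-t/s}\|h\|_{C^s}^{t/s}. \tag{1.4}$$

## 2. The Dirichlet-to-Neumann map

Put

$$L=-\Delta_{g_K}+\phi_2,\qquad a=w(0,\cdot),\qquad b=\partial_xw(0,\cdot).$$

The operator $L$ is self-adjoint on $L^2(K,dV)$. The equation $\Delta_gu=0$ is equivalent to $\partial_x^2Z=(\phi_1+L)Z$ for $Z=wu$. The latter problem is uniformly coercive:

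$$\int_M(|\nabla Z|_{g_0}^2+qZ^2)\,dx\,dV=\int_Mw^2|\nabla(Z/w)|_{g_0}^2\,dx\,dV\ge c\|Z\|_{H^1}^2,\qquad Z\in H^1_0(M). \tag{2.1}$$

Consider the radial equation and its fundamental matrix,

$$y''=(\phi_1+z)y,\qquad \Phi(x,z)=\begin{pmatrix}c_0&s_0\\c_0'&s_0'\end{pmatrix},\qquad\Phi(0,z)=I.$$

The characteristic function is $D(z)=s_0(1,z)$, and the Weyl function is $m(z)=c_0(1,z)/D(z)$. By (2.1), $D$ does not vanish on the spectrum of $L$. The solution $c_0-ms_0$ has Cauchy data $(1,-m)$ at $0$ and $(0,-1/D)$ at $1$. The current density on the ends is $\mp w^2\partial_xu\,dV$. Expanding in eigenfunctions of $L$ therefore gives, as in [DKN26, Section 2],

$$\Lambda_g^{00}h=\big(a\,m(L)(ah)+abh\big)dV,\qquad \Lambda_g^{01}h=-w(1,\cdot)\,D(L)^{-1}(ah)\,dV. \tag{2.2}$$

We also need Alessandrini's identity. If $u,u'$ are harmonic for $g,g'$ and have boundary values $h,h'$, then

$$\langle(\Lambda_g-\Lambda_{g'})h,h'\rangle=\int_M(g^{-1}dvol_g-g'^{-1}dvol_{g'})(du,du'). \tag{2.3}$$

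In particular, $\Lambda_g$ depends continuously on $g\in C^0$.

We write $z=\mu^2$ with $\sigma=\operatorname{Re}\mu\ge0$. For $|\mu|\ge1$ let $\Phi^\mu=\begin{pmatrix}c_0&\mu s_0\\ \mu^{-1}c_0'&s_0'\end{pmatrix}$. If $\hat\Phi$ corresponds to a second bounded potential $\hat\phi_1$, Gronwall's inequality gives

$$|\Phi^\mu|+|\mu|^{-1}|\partial_x\Phi^\mu|\le Ce^{\sigma x},\qquad |\Phi^\mu-\hat\Phi^\mu|\le\frac C{|\mu|}\|\phi_1-\hat\phi_1\|_{L^\infty(0,x)}\,e^{\sigma x}. \tag{2.4}$$

Taking $\hat\phi_1=0$, we see that $m(\mu^2)/\mu$ is holomorphic and uniformly bounded in a fixed half-plane $\sigma\ge\sigma_0$, with $\sigma_0\ge1$.

## 3. Boundary determination from one measurement and angular stability estimates

### 3.1. Recovering three terms of the symbol

Let $r=\min(1,s-2)$, and fix $y\in K$ in one of the charts. Glue the second order Taylor polynomials of $\alpha$ and $g_K$ to fixed smooth coefficients. This gives a smooth metric $g^y$ of the form (1.1), not necessarily Painlevé–Liouville, with

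$$|g-g^y|\le C\operatorname{dist}(\cdot,(0,y))^{2+r}. \tag{3.1}$$

These metrics stay in a compact set of smooth metrics, so the pseudodifferential estimates below are uniform. The operator $\Lambda^y=\Lambda^{00}_{g^y}$ is a classical pseudodifferential operator of order one [LU89]. Let $p_1,p_0,p_{-1}$ be the first three homogeneous terms of its symbol, evaluated at the point $y$. Densities are identified with functions by means of the chart.

For a smooth metric (1.1), the Schrödinger DN map is given, modulo smoothing operators, by the Riccati equation $A^2-\partial_xA=-\Delta_{g_K}+q$. Hence, with $S=\sqrt{-\Delta_{g_K}}$ and $|\xi|=|\xi|_{g_K}$,

$$\Lambda^{00}=\Big(a\Big(S+\operatorname{Op}\frac{q(0,\cdot)}{2|\xi|}\Big)a+ab\Big)dV\quad\text{modulo order }-2. \tag{3.2}$$

It follows that $p_k(y,\xi)$ is a smooth function of $\xi\ne0$, of the $2$-jets of $a$ and $g_K$ at $y$, and of the numbers $b(y)$ and $q(0,y)=\phi_2(y)$. In particular it is uniformly Hölder continuous in $y$.

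**Lemma 3.1.** *If $g,\tilde g\in\mathcal P(s,B)$ satisfy (1.3), then $|(p_k-\tilde p_k)(y,\xi)|\le C\epsilon^\theta$ for $k=1,0,-1$, $y\in K_i$ and $\xi\in\Xi$.*

*Proof.* Let $j$ be a large index corresponding to $(K_i,\xi)$. Put $\lambda=\lambda_j$ and $\delta=\lambda^{-1+r/8}$. Take $y$ in a small fixed neighbourhood of $K_i$, with $\operatorname{dist}(y,\Sigma)\ge\lambda^{-1/2}$. Let $\beta$ be smooth and supported in the unit ball, with integral $1$ and vanishing moments of orders $1$ and $2$. We test the current against

$$\varphi(y')=\delta^{-d}\beta\Big(\frac{y'-y}\delta\Big)e^{-i\lambda\xi\cdot y'},\qquad\|\varphi\|_{H^{1/2}}\le C\lambda^{1/2}\delta^{-d/2}.$$

We first replace $g$ by $g^y$. Let $u$ be the $g$-harmonic extension of $f$, and $u^y$ the $g^y$-harmonic extension of $\varphi$, both zero on $\Gamma_1$. Solutions with $C^{3/4}$ boundary values satisfy $|\nabla u|\le Cx^{-1/4}$ near $\Gamma_0$, by the intermediate Schauder estimates [GH80]. So $\|\nabla u\|_{L^2(\Omega)}\le C\delta^{d/2+1/4}$, where $\Omega$ is the half-ball of radius $2\delta$ about $(0,y)$.

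The derivatives of order $k$ of the Poisson kernel of $g^y$ are $O(\operatorname{dist}^{-d-k})$. Since $\lambda\delta=\lambda^{r/8}$, integration by parts shows that $\nabla u^y=O(\lambda^{-\infty})$ outside $\Omega$. By (2.3), (3.1) and the energy estimate for $u^y$,

$$|\langle(\Lambda_g^{00}-\Lambda^y)f,\varphi\rangle|\le C\lambda^{1/2}\delta^{9/4+r}\le C\lambda^{-7/4-r/2}.$$

Next we compute $\langle\Lambda^yf,\varphi\rangle$ term by term. Within distance $\lambda^{-1/2}$ of $y$, the function $f_0+|\rho|$ equals one of the smooth functions $f_0\pm\rho$. The off-diagonal kernel estimates for $\Lambda^y$ and integration by parts show that it contributes $O(\lambda^{-\infty})$.

For each $k$, the function $\Lambda^y(\chi_ke^{\pm i\lambda_k\psi_k})$ is the same exponential times an amplitude which is $O(\lambda_k)$ in $C^\infty$, up to a remainder $O(\lambda_k^{-\infty})$ in $C^\infty$. Except when $k=j$ and the sign is $+$, the phase $\pm\lambda_k\psi_k-\lambda\psi_j$ has gradient at least $c\max(\lambda_k,\lambda)$. This is because $\lambda_{k+1}/\lambda_k\to\infty$. Each integration by parts then gains $\max(\lambda_k,\lambda)^{-r/8}$, and these terms sum to $O(\lambda^{-\infty})$.

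In the remaining term, $\chi_j=1$ near $y$. We get $\frac12\lambda^{-3/4}$ times the $\beta$-average of the symbol of $\Lambda^y$ at frequency $\lambda\xi$. By the moment conditions, this average differs from the value at $y$ by $O(\lambda\delta^3)$. Altogether,

$$2\lambda^{3/4}\langle\Lambda^{00}_gf,\varphi\rangle=(\lambda p_1+p_0+\lambda^{-1}p_{-1})(y,\xi)+O(\lambda^{-1-r/2}).$$

With $\pi_k=(p_k-\tilde p_k)(y,\xi)$, assumption (1.3) now gives

$$|\lambda\pi_1+\pi_0+\lambda^{-1}\pi_{-1}|\le C(\lambda^{-1-r/2}+\lambda^{d+2}\epsilon). \tag{3.3}$$

For every large $R$, one of the available values of $\lambda$ lies in $[R,R^2]$. Taking for $R$ a small power of $1/\epsilon$, we obtain $|\pi_1|\le C\epsilon^\theta$ outside the $\lambda^{-1/2}$-neighbourhood of $\Sigma$. Hölder continuity extends the bound across this neighbourhood. Insert the bound in (3.3) and repeat with a smaller power of $1/\epsilon$ to estimate $\pi_0$. One more repetition estimates $\pi_{-1}$. ∎

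### 3.2. The conformal ambiguity

Define $v=(dV/d\tilde V)^{1/d}$, which is bounded in $C^s$ and bounded below. Covariant derivatives refer to $g_K$, and $\mathring\nabla^2v$ is the trace-free Hessian.

**Lemma 3.2.** *Under the assumptions of Lemma 3.1,*

$$\|\tilde g_K-v^{-2}g_K\|_{C^2}+\|\tilde a-v^{\frac{d-1}2}a\|_{C^2}+\|\tilde b-v^{\frac{d+1}2}b\|_{C^1}\le C\epsilon^\theta. \tag{3.4}$$

*Moreover, for a universal linear combination $W$ of $v\Delta v$ and $|\nabla v|^2$, the tensor*

$$\mathcal T=\tfrac12v\nabla^2v+(v^2\phi_2-\tilde\phi_2+W)g_K$$

*is $O(\epsilon^\theta)$ in $C^0$. In particular $\|\mathring\nabla^2v\|_{C^0}\le C\epsilon^\theta$.*

*Proof.* Let $h=\alpha(0,\cdot)^4g_K$. The quadratic form $p_1^2$ has matrix $(\det h)h^{-1}$, which determines $h$ smoothly because $d\ge2$. Lemma 3.1 gives $h-\tilde h=O(\epsilon^\theta)$. Comparing volume densities, we get $\tilde\alpha^2=v\alpha^2+O(\epsilon^\theta)$ on $\Gamma_0$. The first two bounds in (3.4) follow by interpolation.

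The $p_k$ are smooth functions of jets. At the cost of $O(\epsilon^\theta)$, we may therefore compute their differences as if $\tilde g_K=v^{-2}g_K$ and $\tilde a=v^{(d-1)/2}a$ held exactly, with all coefficients smooth. Put $S_v=v^{-d/2}\sqrt{-\Delta_{\tilde g_K}}\,v^{d/2}$, which is symmetric on $L^2(dV)$. By (3.2), modulo order $-2$,

$$\frac{\Lambda^{00}_g-\Lambda^{00}_{\tilde g}}{dV}=av^{-\frac12}\Big(v^{\frac12}Sv^{\frac12}-S_v+\operatorname{Op}\frac{v^2\phi_2-\tilde\phi_2}{2v|\xi|}\Big)v^{-\frac12}a+a\big(b-v^{-\frac{d+1}2}\tilde b\big). \tag{3.5}$$

We have the identity

$$(v^{\frac12}Sv^{\frac12})^2=\tfrac12v^{\frac12}(S^2v+vS^2)v^{\frac12}-\tfrac12v^{\frac12}[S,[S,v]]v^{\frac12}.$$

The first term on the right is a real symmetric second order differential operator with the principal symbol of $S_v^2$. It therefore equals $S_v^2+W$ for a function $W$. Applying both operators to $1$ shows that $W$ has the stated form.

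The double commutator has order $0$. Its principal symbol is minus the second derivative of $v$ along the unit speed geodesic flow, namely $-\nabla^2v(\xi^\sharp,\xi^\sharp)/|\xi|^2$.

Both $A_1=v^{1/2}Sv^{1/2}$ and $A_2=S_v$ have principal symbol $v|\xi|$, and $A_1^2-A_2^2=A_1(A_1-A_2)+(A_1-A_2)A_2$. Hence $A_1-A_2$ has order $-1$, with principal symbol

$$\frac1{2v|\xi|}\Big(W+\frac v2\,\frac{\nabla^2v(\xi^\sharp,\xi^\sharp)}{|\xi|^2}\Big).$$

The terms of orders $0$ and $-1$ in (3.5) are thus

$$a\big(b-v^{-\frac{d+1}2}\tilde b\big)\qquad\text{and}\qquad\frac{a^2\,\mathcal T(\xi^\sharp,\xi^\sharp)}{2v^2|\xi|^3}.$$

Lemma 3.1 and interpolation finish the proof. ∎

The next lemma is the only place where Hypothesis 1.1 ii), or the additional measurements of Theorem 1.2, are used. Its geometric part is a classical observation on concircular functions [Tas65], which we reprove at our regularity.

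Fix smooth real functions $f_1,f_2,\dots$ with dense span in $H^1(K)$. The set $\mathcal F$ of Theorem 1.2 consists of $f,f_1,\dots,f_J$ applied on $\Gamma_0$, and of $f$ applied on $\Gamma_1$. The integer $J$ is chosen in the following proof.

**Lemma 3.3.** *Under the assumptions of Theorem 1.1 or Theorem 1.2, the mean value $\ell$ of $v$ satisfies $\|v-\ell\|_{C^2}\le C\epsilon^\theta$.*

*Proof.* **Step 1: a constraint on $v$.** In the case of Theorem 1.1, put $\mathcal R(v)=\|\nabla v\|_{L^2(U)}$ if $K$ is homeomorphic to a sphere, and $\mathcal R=0$ otherwise. Then $\mathcal R(v)=0$.

In the case of Theorem 1.2, put $h_i=m(L)(af_i)$, $k_i=D(L)^{-1}(af_i)$ and

$$\mathcal R(v)=\sum_{i,j\le J}\Big|\int_Kv\,(h_ik_j-h_jk_i)\,dV\Big|.$$

By (2.2) and Schauder estimates, each $h_i$ and $k_i$ is bounded in $C^1$, uniformly in $g$. With (2.3), this shows that they converge uniformly when $g$ converges in $C^2$. Since $m(L)$ and $D(L)^{-1}$ commute, $\int(h_ik_j-h_jk_i)\,dV=0$. The same holds for $\tilde g$.

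Apply Lemma 3.2 at both ends, noting that $v$ is the same function at both. The measurements and (2.2) give

$$\tilde h_i=v^{\frac{d+1}2}h_i+O(\epsilon^\theta),\qquad\tilde k_i=v^{\frac{d+1}2}k_i+O(\epsilon^\theta)\quad\text{in }H^{-1/2}.$$

Since $d\tilde V=v^{-d}dV$, the identity for $\tilde g$ becomes $\mathcal R(v)\le C_J\epsilon^\theta$.

**Step 2: a uniform inequality.** In all cases $\mathcal R$ is a seminorm that vanishes on constants. We claim that, for suitable $C$ and $J$, every $g\in\mathcal P(s,B)$ and every real $u\in C^2(K)$ of mean zero satisfy

$$\|u\|_{H^1}\le C\big(\|\mathring\nabla^2u\|_{L^2}+\mathcal R(u)\big). \tag{3.6}$$

Applying this to $u=v-\ell$ and interpolating with the $C^s$ bound proves the lemma.

Suppose the claim fails. Then there are metrics $g_J$ and functions $u_J$ of mean zero with $\|u_J\|_{H^1}=1$, for which both terms on the right of (3.6) tend to zero as $J\to\infty$. Bochner's formula

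$$\int|\mathring\nabla^2u|^2=\frac{d-1}d\int(\Delta u)^2-\int\operatorname{Ric}(\nabla u,\nabla u)$$

bounds $u_J$ in $H^2$. Along a subsequence, $g_J$ converges in $C^{s'}$, $2<s'<s$, to a Painlevé–Liouville metric, and $u_J$ converges in $H^1$. The limit $u\in H^2$ is nonconstant and satisfies $\nabla^2u=\eta\,g_K$ for some function $\eta$.

Taking the divergence gives $(d-1)\nabla\eta=-\operatorname{Ric}(\nabla u)$. So all first derivatives of $(\nabla u,\eta)$ are linear in $(\nabla u,\eta)$, with continuous coefficients. By bootstrapping, $(\nabla u,\eta)\in C^1$. By uniqueness for linear ODEs along curves, this pair never vanishes.

Every critical point of $u$ is therefore a nondegenerate local maximum or minimum. In particular $u$ is not constant on $U$. There are no critical points of index $1$ or $d-1$, and $K$ is connected, so there are exactly one minimum and one maximum. By Reeb's theorem, $K$ is homeomorphic to a sphere. This is a contradiction in the case of Theorem 1.1.

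In the case of Theorem 1.2, the limit satisfies $\int u(h_ik_j-h_jk_i)\,dV=0$ for all $i,j$. By density we may replace $af_i$ and $af_j$ by eigenfunctions $Y,Y'$ of $L$, with eigenvalues $z,z'$. This gives

$$\big(c_0(1,z)-c_0(1,z')\big)\int_KuYY'\,dV=0.$$

Let $z_*$ be the lowest eigenvalue and $Y_*>0$ its eigenfunction. Multiplication by $u$ preserves the sum of the eigenspaces for which $c_0(1,z)=c_0(1,z_*)$. This sum is finite dimensional, because $c_0(1,z)\to\infty$ as $z\to+\infty$. Hence $p(u)Y_*=0$ for some nonzero polynomial $p$. So $u$ takes finitely many values and is constant, again a contradiction. ∎

We now rescale $\tilde g$. After the change of variable $x\mapsto\ell x$, it becomes $\hat w^{4/(n-2)}(dx^2+\hat g_K)$ on $[0,\ell]\times K$, where

$$\hat g_K=\ell^2\tilde g_K,\quad \hat w(x,\cdot)=\ell^{-\frac{d-1}2}\tilde w(x/\ell,\cdot),\quad \hat\phi_1(x)=\ell^{-2}\tilde\phi_1(x/\ell),\quad\hat\phi_2=\ell^{-2}\tilde\phi_2.$$

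The DN map is unchanged, and $C^{-1}\le\ell\le C$. From now on, hats refer to this presentation. For instance $\hat D=\hat s_0(\ell,\cdot)$ and $\hat m=\hat c_0(\ell,\cdot)/\hat D$. Lemmas 3.2 and 3.3 give the angular estimate.

**Proposition 3.1.** *Under the assumptions of Theorem 1.1 or Theorem 1.2,*

$$\|g_K-\hat g_K\|_{C^2}+\|a-\hat a\|_{C^2}+\|b-\hat b\|_{C^1}+\|\phi_2-\hat\phi_2\|_{C^0}\le C\epsilon^\theta.$$

## 4. The radial stability estimates

### 4.1. The spectral content of the voltage

The measurement sees $m$ only at those eigenvalues of $L$ which $af$ excites. We show that there are enough of them. For an interval $I\subset(0,\infty)$, let $\Pi_I$ be the spectral projection of $L$ onto $\{\mu^2:\mu\in I\}$. Norms without a subscript are those of $L^2(dV)$.

Call $T$ *free* if $[T/A_0,A_0T]$ contains no $\lambda_j$. We fix $A_0$ so large that, for free $T$ and all $j$,

$$\big|\lambda_j^2|\nabla\psi_j|^2-z\big|\ge c\max(\lambda_j,T)^2\quad\text{on }\operatorname{supp}\chi_j,\qquad T^2/4\le|z|\le6T^2. \tag{4.1}$$

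**Lemma 4.1.** *If $T$ is large and free, then $[T,2T]$ contains at least $cT$ intervals $I$, at mutual distances at least $1$, such that $\|\Pi_I(af)\|\ge cT^{-2}$.*

*Proof.* **Step 1: the term $|\rho|$.** We have $L(a(f_0+|\rho|))=-\nu+O_{L^\infty}(1)$, where $\nu=2a|\nabla\rho|\,\delta_\Sigma$ and $\delta_\Sigma$ is surface measure. We claim that there is $R$ such that

$$\|\Pi_{[\mu-R,\mu+R]}\nu\|\ge c\quad\text{for all large real }\mu. \tag{4.2}$$

The signed $g_K$-distance $t$ to $\Sigma$ is bounded in $C^2$ on a fixed neighbourhood of $\Sigma$. Let $\beta$ be a $C^2$ function supported there, with $\beta=a|\nabla\rho|$ on $\Sigma$. For $\zeta=\mu+i\tau$ with $1\le\tau\le\mu$, put $e=\beta e^{i\zeta|t|}$. Then

$$\|e\|\asymp\tau^{-1/2},\qquad(L-\zeta^2)e=-i\zeta\nu+O_{L^2}(\mu\tau^{-1/2}).$$

Since $\|(L-\zeta^2)^{-1}\|\le(2\mu\tau)^{-1}$, it follows that

$$|\zeta|\,\|(L-\zeta^2)^{-1}\nu\|=\|e\|+O(\tau^{-3/2}).$$

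Fix $\tau$ large. Let $\nu_k$ be the coefficients of $\nu$ in an eigenbasis of $L$, with eigenvalues $z_k$. Then

$$c\le\sum_k\frac{\mu^2|\nu_k|^2}{|z_k-\zeta^2|^2}\le C,\qquad\mu\ge\tau.$$

The upper bound gives $\|\Pi_{[\mu,\mu+1]}\nu\|\le C$ for all $\mu\ge\tau$. For $z_k\ge0$ we have $|z_k-\zeta^2|\ge\mu|\sqrt{z_k}-\mu|$. So the terms with $z_k\ge\tau^2$ and $|\sqrt{z_k}-\mu|>R$ contribute $O(1/R)$. Those with $z_k<\tau^2$ contribute $O(\mu^{-2})$, because $\nu$ is bounded in $H^{-1}$. The lower bound now gives (4.2).

**Step 2: the series.** For $z$ as in (4.1), let

$$e_z=\frac{a\chi_je^{\pm i\lambda_j\psi_j}}{\lambda_j^2|\nabla\psi_j|^2-z}.$$

This is holomorphic in $z$, and its amplitude is $O(\max(\lambda_j,T)^{-2})$ in $C^2$. Applying $L-z$ to it, we find

$$\|(L-z)^{-1}(a\chi_je^{\pm i\lambda_j\psi_j})-e_z\|\le\frac{C\lambda_j}{\max(\lambda_j,T)^2\,|\operatorname{Im}z|}.$$

Take $\Theta\in C_c^\infty(\frac12,5)$ equal to $1$ on $[1,4]$, with an almost analytic extension $\tilde\Theta$ supported in $\frac14<|z|<6$. In the Helffer–Sjöstrand formula

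$$\Theta(L/T^2)=\frac1\pi\int_{\mathbb C}\partial_{\bar z}\big[\tilde\Theta(z/T^2)\big]\,(L-z)^{-1}\,d^2z,$$

the holomorphic term $e_z$ integrates to zero. Hence the series $f_\sharp$ in (1.2) satisfies

$$\|\Pi_{[T,2T]}(af_\sharp)\|\le C\sum_j\frac{\lambda_j^{1/4}}{\max(\lambda_j,T)^2}\le CT^{-7/4}.$$

**Step 3: counting.** The two steps give $\|\Pi_{[T,2T]}(L(af)+\nu)\|^2\le CT^{1/2}$. Place $cT$ intervals of length $2R$ in $[T,2T]$, at mutual distances at least $1$. By (4.2) and orthogonality, $\|\Pi_IL(af)\|\ge c$ for all but $O(T^{1/2})$ of them. ∎

### 4.2. The fundamental estimate for the Weyl functions

Let $G=m-\hat m$. We first observe that

$$\|G(L)(af)\|_{H^{-1/2}}\le C\epsilon^\theta. \tag{4.3}$$

Indeed, consider the Schrödinger forms on $[0,\ell]\times K$ with coefficients $(\hat g_K,\hat\phi_1+\hat\phi_2)$ and $(g_K,\hat\phi_1+\phi_2)$. By Proposition 3.1 they differ by $O(\epsilon^\theta)$ on $H^1$. The first is coercive on $H^1_0$ by (2.1), and hence so is the second. Their DN maps, $\hat m(\hat L)\,d\hat V$ and $\hat m(L)\,dV$, thus differ by $O(\epsilon^\theta)$ from $H^{1/2}$ to $H^{-1/2}$. Now (4.3) follows from (1.3), (2.2) and Proposition 3.1.

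By (4.3), each interval of Lemma 4.1 contains a point $\mu$ with

$$|G(\mu^2)|\le CT^3\epsilon^\theta. \tag{4.4}$$

Introduce the entire matrix $\mathcal M(z)=\Phi(1,z)\hat\Phi(\ell,z)^{-1}$. It has determinant $1$, and $\mathcal M_{12}=-D\hat DG$.

**Proposition 4.1.** *Let $Q>0$. For every sufficiently small $\kappa>0$ and all small $\epsilon$, the number $N=\kappa\ln\frac1\epsilon$ satisfies*

$$|\mathcal M_{12}(z)|\le e^{-QN},\qquad|z|\le2N^2. \tag{4.5}$$

*Proof.* Let $k_0$ be a large integer, and consider $T=4^kN$ for $1\le k\le k_0$. For large $N$, the interval $[N/A_0,4^{k_0}A_0N]$ contains at most one $\lambda_j$. So the number of these $T$ which are not free is bounded independently of $k_0$.

Put $X=4^{k_0+1}N$ and $H(\mu)=G(\mu^2)/\mu$. By Lemma 4.1 and (4.4), there are $1$-separated points $\mu_1<\dots<\mu_p$ in $[4N,X/2]$ with

$$\sum_i\frac1{\mu_i}\ge ck_0,\qquad|H(\mu_i)|\le CX^3\epsilon^\theta.$$

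Consider the Blaschke product of the half-plane $\sigma\ge\sigma_0$,

$$\mathcal B(\mu)=\prod_i\frac{\mu-\mu_i}{\mu+\mu_i-2\sigma_0}.$$

By separation and the inequality $j!/X^j\ge e^{-X}$,

$$|\mathcal B'(\mu_i)|\ge(i-1)!\,(p-i)!\,X^{-p}\ge X^{-1}e^{-2X}.$$

On the arc $|\mu|=2N$, $|\arg\mu|\le\pi/4$, we have

$$|\mathcal B(\mu)|^2=\prod_i\Big(1-\frac{4(\sigma-\sigma_0)(\mu_i-\sigma_0)}{|\mu+\mu_i-2\sigma_0|^2}\Big)\le e^{-ck_0N}.$$

Take $\kappa$ so small that $e^{3X}\epsilon^\theta\le1$. The function

$$\frac{H(\mu)}{\mathcal B(\mu)}-\sum_i\frac{H(\mu_i)}{\mathcal B'(\mu_i)(\mu-\mu_i)}$$

is holomorphic and bounded in the half-plane. The sum is $O(1)$ on the line $\sigma=\sigma_0$ and on the arc. By the maximum principle, $|H|\le C|\mathcal B|$ on the arc.

By (2.4), we have $|\mathcal M_{12}|\le e^{CN}$ on the circle $|z|=4N^2$. On the right half of that circle we now have $|\mathcal M_{12}|\le e^{(C-ck_0)N}$. This half has harmonic measure at least $1/6$ from every point of $|z|\le2N^2$. Hence $|\mathcal M_{12}|\le e^{(C-ck_0/6)N}$ in the smaller disc. The constants $C,c$ do not depend on $k_0$, so a large $k_0$ gives (4.5). ∎

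### 4.3. The sharp one-dimensional estimate

Let $\ell_*=\min(1,\ell)$, and for $0\le x\le\ell_*$ put

$$P(x,z)=\Phi(x,z)\hat\Phi(x,z)^{-1}.$$

This is the matrix of the method of spectral mappings [FY01]. For stability with finitely many spectral data, see also [MW05, Mar11]. We use $P$ to gain two powers of $N$ relative to $\|\phi_1-\hat\phi_1\|_\infty$. Interpolation then turns this gain into the optimal rate.

**Proposition 4.2.** *If (4.5) holds with $Q$ and $N$ large enough, then*

$$|\ell-1|\le CN^{-s-1},\qquad|P_{11}-1|+|P_{12}|\le CN^{-s}\quad\text{for }|z|\le N^2/2.$$

*Proof.* Extend the potential on the shorter interval by the values of the other one. Both are then defined on $[0,\ell^*]$, where $\ell^*=\max(1,\ell)$. Put

$$\delta=1-\ell,\qquad E=\|\phi_1-\hat\phi_1\|_\infty+e^{-N},\qquad I(x)=\int_0^x(\phi_1-\hat\phi_1),\qquad I_*=I(\ell_*).$$

Note that $E\le C$. Below, $\mathcal M_{12}$ is multiplied by finitely many factors of size $e^{O(N)}$. We fix $Q$ so large that all these products are $O(e^{-2N})$.

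If $y,\hat y$ solve the two radial equations and have the same Cauchy data at $0$, then

$$\binom{y(1)}{y'(1)}=\mathcal M\binom{\hat y(\ell)}{\hat y'(\ell)},\qquad y=P_{11}\hat y+P_{12}\hat y'\ \text{ on }[0,\ell_*]. \tag{4.6}$$

**Step 1: exponential solutions.** Let $|\mu|=N$ and $\sigma\ge\sigma_0$, with $\sigma_0$ enlarged if necessary. Solve

$$r_\pm'\pm2\mu r_\pm+r_\pm^2=\phi_1,\qquad r_+(0)=0,\quad r_-(\ell^*)=0.$$

The corresponding integral equations have kernels of modulus at most $e^{-2\sigma|x-x'|}$. The contraction principle gives $|r_\pm|\le C/\sigma$ and $|r_\pm-\hat r_\pm|\le CE/\sigma$.

The functions $e_\pm=\exp(\pm\mu x+\int_0^xr_\pm)$ solve the radial equation, and $|e_\pm|\asymp e^{\pm\sigma x}$. The solutions $e_+$ and $\hat e_+$ have the same Cauchy data $(1,\mu)$. Set

$$\tau(x)=\frac{I(x)}{2\mu},\qquad\eta=\frac E{N\sigma}\ge\frac E{N^2}.$$

Integrating the difference of the Riccati equations, and using $|\tau|^2\le C\eta$, we obtain

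$$\int_0^x(r_\pm-\hat r_\pm)=\pm\tau+O(\eta),\qquad e_\pm=\hat e_\pm\big(1\pm\tau+O(\eta)\big). \tag{4.7}$$

**Step 2: the length and the mean value.** We claim that

$$|\delta|\le CEN^{-3},\qquad|I_*|\le CEN^{-1}. \tag{4.8}$$

In the disc $|z|\le2N^2$ we have $\mathcal M_{11}\mathcal M_{22}=1+O(e^{-2N})$. So $\mathcal M_{11}$ has a holomorphic logarithm there. For $|\mu|=N$ and $\sigma\ge\sigma_0$, (4.6) gives $\mathcal M_{11}=(1+O(e^{-2N}))\,e_+(1)/\hat e_+(\ell)$. With the branch that is real at $z=N^2$, (4.7) yields

$$\ln\mathcal M_{11}=\mu\delta+\frac{I_*}{2\mu}+O\Big(\big(EN^{-2}+|\delta|\big)\frac{N^2}{(1+\sigma)^2}\Big). \tag{4.9}$$

This also holds on the rest of the circle, where $\sigma<\sigma_0$. Indeed, let $|\operatorname{Re}\mu|\le\sigma_0+1$ and $\big||\mu|-N\big|\le1$. By (2.4), both $|\mathcal M_{11}|$ and $|\mathcal M_{22}|$ are at most $1+C(E+N|\delta|)$. So the harmonic function $\ln|\mathcal M_{11}(\mu^2)|$ is $O(E+N|\delta|)$ in this region. The interior gradient estimate gives the same bound for $\partial_\mu\ln\mathcal M_{11}$ on the remaining arcs. These arcs have bounded length. Integrating from their endpoints on $\sigma=\sigma_0$ gives $\ln\mathcal M_{11}=O(E+N|\delta|)$, which implies (4.9).

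Write $z=N^2e^{i\vartheta}$ with $|\vartheta|\le\pi$, so that $|1+e^{i\vartheta}|=2\sigma/N$. Multiply (4.9) by $(1+e^{i\vartheta})^2e^{ik\vartheta}$ for $k=1,2$, and integrate. The left side vanishes by Cauchy's theorem. Hence

$$N\delta\,b_{k+\frac12}+\frac{I_*}{2N}\,b_{k-\frac12}=O(EN^{-2}+|\delta|),$$

where

$$b_p=\int_{-\pi}^\pi(1+e^{i\vartheta})^2e^{ip\vartheta}\,d\vartheta=\frac{4\sin\pi p}{p(p+1)(p+2)}.$$

The ratios $b_{k+1/2}/b_{k-1/2}$ are $-1/7$ and $-1/3$, so this system is invertible. Absorbing the term $O(|\delta|)$ proves (4.8).

**Step 3: the matrix $P$.** Again let $|\mu|=N$ and $\sigma\ge\sigma_0$. Define

$$\Psi=e_--\gamma e_+,\quad\gamma=\frac{e_-(1)}{e_+(1)},\qquad\hat\Psi=\hat e_--\hat\gamma\hat e_+,\quad\hat\gamma=\frac{\hat e_-(\ell)}{\hat e_+(\ell)}.$$

These solutions vanish at $1$ and $\ell$ respectively. Their Wronskians with $e_+$ and $\hat e_+$ are

$$\mathcal W=\Psi e_+'-\Psi'e_+=2\mu-r_-(0),\qquad\hat{\mathcal W}=2\mu-\hat r_-(0).$$

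By Step 1 and (4.8), both $\gamma/\hat\gamma$ and $\hat{\mathcal W}/\mathcal W$ equal $1+O(\eta)$. For $x\le\ell_*$, (4.8) also gives

$$|\tau\hat\gamma\hat e_+|\le C\,\frac{|I_*|+E(\ell_*-x)}N\,e^{-2\sigma(\ell-x)}e^{-\sigma x}\le C\eta e^{-\sigma x}. \tag{4.10}$$

Let $y$ solve the equation with potential $\phi_1$ and have the Cauchy data of $\hat\Psi$ at $0$. Comparing Wronskians at $0$, and then evaluating at $1$ with (4.6), we find

$$y=\frac{\hat{\mathcal W}}{\mathcal W}\Psi+\frac{\mathcal M_{12}\hat\Psi'(\ell)}{e_+(1)}\,e_+.$$

By (4.7), (4.10) and the choice of $Q$,

$$y-\hat\Psi=-\tau\hat e_-+O(\eta e^{-\sigma x}),\qquad e_+-\hat e_+=\tau\hat e_++O(\eta e^{\sigma x}).$$

Now solve (4.6) for $P_{11}$ and $P_{12}$, using the pairs $(y,\hat\Psi)$ and $(e_+,\hat e_+)$. With (4.10) once more,

$$\hat{\mathcal W}(P_{11}-1)=(y-\hat\Psi)\hat e_+'-(e_+-\hat e_+)\hat\Psi'=-\tau(\hat e_+\hat e_-)'+O(N\eta),$$

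$$\hat{\mathcal W}P_{12}=(e_+-\hat e_+)\hat\Psi-(y-\hat\Psi)\hat e_+=O(|\tau|+\eta).$$

Here $(\hat e_+\hat e_-)'=(\hat r_++\hat r_-)\hat e_+\hat e_-=O(1)$ and $|\tau|\le CN\eta$. So $|P_{11}-1|+|P_{12}|\le C\eta$.

For $\sigma<\sigma_0$, the same quantity is at most $CE$ by (2.4). Thus $(1+z/N^2)^2(P_{11}-1)$ and $(1+z/N^2)^2P_{12}$ are $O(EN^{-2})$ on the whole circle $|z|=N^2$. Both are entire. By the maximum principle,

$$|P_{11}-1|+|P_{12}|\le CEN^{-2},\qquad|z|\le N^2/2. \tag{4.11}$$

**Step 4: interpolation.** Fix a constant $z_0\ge\|\phi_1\|_\infty+\|\hat\phi_1\|_\infty$. The solutions $y=c_0(\cdot,z_0)$ and $\hat y=\hat c_0(\cdot,z_0)$ are at least $1$, and they are bounded in $C^s[0,\ell_*]$. By (4.6) and (4.11), $\|y-\hat y\|_{C^0}\le CEN^{-2}$. Since $\phi_1-\hat\phi_1=y''/y-\hat y''/\hat y$, inequality (1.4) gives

$$E\le e^{-N}+C\|y-\hat y\|_{C^2}\le e^{-N}+C(EN^{-2})^{1-2/s}.$$

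Hence $E\le CN^{2-s}$. Inserting this in (4.8) and (4.11) proves the proposition. ∎

## 5. Stability estimates for the conformal factors

*Proof of Theorems 1.1 and 1.2.* Fix $Q$ as in Proposition 4.2, and let $N=\kappa\ln\frac1\epsilon$ with $\kappa$ small. Part i) follows from Propositions 3.1, 4.1 and 4.2.

For part ii), fix $\chi\in C_c^\infty(-\frac14,\frac14)$ equal to $1$ near $0$, and put $\chi_N=\chi(L/N^2)$. We treat low and high angular frequencies separately.

On $[0,\ell_*]\times K$, Proposition 3.1 gives

$$\partial_x^2w=(\phi_1+L)w,\qquad\partial_x^2\hat w=(\hat\phi_1+L)\hat w+O_{L^\infty}(\epsilon^\theta).$$

The Cauchy data of $w$ and $\hat w$ at $x=0$ differ by $O(\epsilon^\theta)$. Apply Duhamel's formula and (4.6) in each eigenspace of $L$. This gives

$$\chi_Nw=\chi_NP_{11}(x,L)\hat w+\chi_NP_{12}(x,L)\partial_x\hat w+O(e^{CN}\epsilon^\theta),$$

uniformly in $x$. The error bound holds in $L^2(K)$, and then in $L^\infty(K)$ by Lemma A.1. We take $\kappa$ so small that it is $O(e^{-N})$.

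By Proposition 4.2 and Cauchy's estimates, the functions $\chi(\zeta)(P_{11}(x,N^2\zeta)-1)$ and $\chi(\zeta)P_{12}(x,N^2\zeta)$ of $\zeta$ are $O(N^{-s})$ in $C^{d+2}$. Lemma A.1 therefore gives

$$\|\chi_N(w-\hat w)(x,\cdot)\|_{L^\infty}\le CN^{-s}. \tag{5.1}$$

For the high frequencies, we claim that

$$\|(1-\chi_N)h\|_{L^\infty}\le CN^{-s}\|h\|_{C^s(K)}. \tag{5.2}$$

Assume $\|h\|_{C^s}\le1$, and write $s=2k+p$ with $k$ an integer and $0<p\le2$. Since $g_K\in C^s$ and $\phi_2\in C^{s-2}$, the function $L^kh$ is bounded in $C^p$. By mollification at scale $1/T$, we can write $L^kh=h_1+h_2$ with $\|h_1\|_{L^\infty}\le CT^{-p}$ and $\|h_2\|_{C^2}\le CT^{2-p}$.

Put $\Theta_j(\zeta)=\zeta^{-j}(\chi(\zeta)-\chi(4\zeta))$, a smooth compactly supported function. By Lemma A.1,

$$\Theta_0(L/T^2)h=T^{-2k}\Theta_k(L/T^2)h_1+T^{-2k-2}\Theta_{k+1}(L/T^2)Lh_2=O_{L^\infty}(T^{-s}).$$

Summing over $T=2N,4N,8N,\dots$ proves (5.2).

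By (5.1) and (5.2), $|w-\hat w|\le CN^{-s}$ on $[0,\ell_*]\times K$. Both functions are uniformly Lipschitz and $|\ell-1|\le CN^{-s-1}$. Undoing the rescaling thus gives $|w-\tilde w|\le CN^{-s}$ on $M$. Together with part i), this proves part ii) for $t=0$. The other values of $t$ follow from (1.4). ∎

## 6. Optimality of the exponents

All the examples have $\alpha=\alpha(x)$, $\phi_2=0$ and $L=-\Delta_{g_K}\ge0$. In each case we construct, for large $N$, metrics whose DN maps differ by $O(e^{-cN})$ as operators on $L^2$. Theorem 1.3 follows on taking $N\asymp\ln\frac1\epsilon$.

### 6.1. The conformal factor

*Proof of Theorem 1.3 i).* The construction is in the spirit of Mandache [Man01], with the Borsuk–Ulam theorem in place of his counting argument. Let $N=3k+1$ and fix a nonzero $\beta\in C_c^\infty(0,1)$. For $\xi\in\partial[-1,1]^N$, put

$$w_\xi(x)=1+N^{-s}\sum_{i=1}^N\xi_i\,\beta(3Nx-N-i+1).$$

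These functions are bounded in $C^s$. The potentials $\phi_\xi=w_\xi''/w_\xi$ are $O(N^{2-s})$ and supported in $[\frac13,\frac23]$. Since some $|\xi_i|$ equals $1$, the metrics defined by $w_\xi$ and $w_{-\xi}$ are at distance at least $cN^{t-s}$ in $C^t$.

On the eigenspace of $L$ with eigenvalue $z$, the global DN map is the matrix

$$\frac1{s_0(1,z)}\begin{pmatrix}c_0(1,z)&-1\\-1&s_0'(1,z)\end{pmatrix}.$$

The first $k$ Taylor coefficients at $z=0$ of $c_0(1,z)$, $s_0(1,z)$ and $s_0'(1,z)$ define a continuous map from a $3k$-sphere to $\mathbb R^{3k}$. By the Borsuk–Ulam theorem, they agree for some $\xi$ and $-\xi$.

The three functions are $O(e^k)$ on $|z|=k^2$. By Schwarz's lemma, their differences for $\pm\xi$ are $O(e^{-k})$ on $|z|\le k^2/e^2$. For $z\ge0$ we have $s_0(1,z)\ge\frac12$, and the matrix entries are $O(1+\sqrt z)$. So the two matrices differ by $O(ke^{-k})$ for $0\le z\le k^2/e^2$.

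For larger $z$, each entry of the difference has the form $\int(\phi_\xi-\phi_{-\xi})y_\xi y_{-\xi}\,dx$. Here $y_{\pm\xi}$ are radial solutions with boundary values $(1,0)$ or $(0,1)$. They are $O(e^{-\sqrt z/3})$ on $[\frac13,\frac23]$. Hence the difference is $O(e^{-cN})$ for all $z\ge0$. ∎

### 6.2. The scale of the transversal metric

*Proof of Theorem 1.3 ii).* Let $\delta=N^{-s-1}$ and $\ell=1-\delta$. We construct a potential on $[0,\ell]$ whose Weyl function is exponentially close to $\mu\coth\mu$, the Weyl function of the zero potential on $[0,1]$. As in inverse resonance theory [Kor04], we prescribe the Jost function first.

Let $\zeta\in C_c^\infty(-\frac12,\frac12)$ be even and equal to $1$ near $0$, and put

$$k_N(u)=\zeta(u)e^{-Nu^2}\frac{\sin2Nu}{\pi u}.$$

Then $\|k_N^{(j)}\|_\infty\le C_jN^{j+1}$. Without the cutoff, the Fourier transform of $k_N$ is $\mathbf 1_{[-2N,2N]}$ convolved with the Gaussian of variance $2N$. Therefore

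$$\int k_N(u)e^{-\mu u}\,du=1+O(e^{-cN}),\qquad0\le\mu\le cN. \tag{6.1}$$

Let $\nu_0$ be the unit mass at $\delta$ minus the unit mass at $-\delta$. Since $\delta N$ is small, a Neumann series solves

$$\nu=\nu_0+\mathbf 1_{[-\delta,\delta]}\,(k_N*\nu).$$

The solution is an odd measure on $[-\delta,\delta]$ of total variation at most $3$. For $u\ge0$ put $A(u)=-(k_N*\nu)(u+\delta)$. This function vanishes for $u\ge\frac12$. Since $\nu$ has total mass zero, $|A^{(j)}|\le C_j\delta N^{j+2}$. Define

$$J(\mu)=e^{-\mu\delta}\Big(1+\int_0^\infty A(u)e^{-\mu u}\,du\Big).$$

By oddness, the equation for $\nu$, and (6.1),

$$J(\mu)-J(-\mu)=\int e^{-\mu u}\,d(\nu-k_N*\nu)=O(\mu e^{-cN}),\qquad0\le\mu\le cN. \tag{6.2}$$

We now apply Marchenko's construction [Mar11, Chapter 3]. Define $F$, and then $A_t$ for $t\ge0$, by

$$A(u)+F(u)+\int_0^\infty A(u')F(u+u')\,du'=0,$$

$$A_t(u)+F(2t+u)+\int_0^\infty A_t(u')F(2t+u+u')\,du'=0.$$

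Because $\delta N^2$ is small, both equations are uniquely solved by Neumann series. The function $F$ is supported in $[0,\frac12]$. We have $A_0=A$, and $A_t(u)=0$ when $2t+u\ge\frac12$. Differentiating the equations gives $|F^{(j)}|+|\partial_t^jA_t|\le C_j\delta N^{j+2}$.

Put $V(t)=-2\partial_tA_t(0)$. Then

$$e(t,\mu)=e^{-\mu t}\Big(1+\int_0^\infty A_t(u)e^{-\mu u}\,du\Big)$$

solves $e''=(V+\mu^2)e$. This is the standard consequence of the Marchenko equation. With $\mathcal K(t,y)=A_t(y-t)$, the function $(\partial_t^2-\partial_y^2-V(t))\mathcal K$ solves the homogeneous equation and hence vanishes.

Let $\hat\phi_1(x)=V(\ell-x)$. Since $|V^{(j)}|\le C_jN^{j+2-s}$, this potential is bounded in $C^{s-2}$ and tends to zero uniformly.

The solution $e(0,\mu)e(t,-\mu)-e(0,-\mu)e(t,\mu)$ vanishes at $t=0$. For $t\ge\frac14$ it equals $J(\mu)e^{\mu(t+\delta)}-J(-\mu)e^{-\mu(t+\delta)}$. Its logarithmic derivative at $t=\ell$ is $\hat m(\mu^2)$, so

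$$\hat m(\mu^2)-\mu\coth\mu=\frac{\mu\,\big(J(-\mu)-J(\mu)\big)}{\sinh\mu\,\big(J(\mu)e^\mu-J(-\mu)e^{-\mu}\big)}.$$

For $\mu\ge0$ we have $\frac12e^{-\mu\delta}\le J(\mu)\le2$ and $|J(-\mu)|\le2e^{\mu(1/2+\delta)}$. The right side is therefore $O(e^{-cN})$ for $\mu\le cN$ by (6.2), and it is $O(\mu e^{-\mu})$ for $\mu\ge cN$.

Finally let $\hat w=\hat c_0(\cdot,0)$. It is bounded in $C^s$ and close to $1$, and its Cauchy data at $0$ are $(1,0)$. Take $g=dx^2+g_K$, and let $\tilde g$ be the pullback of $\hat w^{4/(n-2)}(dx^2+g_K)$ by $x\mapsto\ell x$. The transversal metric of $\tilde g$ is $\ell^{-2}g_K$, and $|\ell-1|=N^{-s-1}$. By (2.2), $\Lambda^{00}_g-\Lambda^{00}_{\tilde g}=O(e^{-cN})$. ∎

## Appendix A. A spectral multiplier estimate

The following bound is standard. We include the finite propagation speed argument of [CGT82] to make its uniformity clear.

**Lemma A.1.** *For $\Theta\in C_c^\infty(-1,1)$ and large $T$, uniformly in $g\in\mathcal P(s,B)$,*

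$$\|\Theta(L/T^2)\|_{L^2\to L^\infty}\le CT^{d/2}\|\Theta\|_{C^0},\qquad\|\Theta(L/T^2)\|_{L^\infty\to L^\infty}\le C\|\Theta\|_{C^{d+2}}.$$

*Proof.* Fix $z_0$ with $\phi_2+z_0\ge0$, put $H=L+z_0$, and take $T^2\ge z_0+1$. The semigroup $e^{-tH}$ is dominated by the heat semigroup of $g_K$. By Nash's inequality, $\|e^{-tH}\|_{L^2\to L^\infty}\le C(1+t^{-d/4})$. Integrating $e^{-tH/T^2}$ against $t^{d-1}e^{-t}$ gives

$$\|(1+H/T^2)^{-d}\|_{L^2\to L^\infty}\le CT^{d/2}.$$

This proves the first bound.

Choose an even Schwartz function $\beta$ with no zero in $[-2,2]$ and with Fourier transform supported in $[-1,1]$. By finite propagation speed, the kernel of $\cos(t\sqrt H/T)\beta(\sqrt H/T)$ is supported within distance $(1+|t|)/T$ of the diagonal. Its $L^2$ norm in one variable is $O(T^{d/2})$, by the preceding display. So this operator has norm $O((1+|t|)^{d/2})$ on $L^\infty$.

Write $\Theta(\tau^2-z_0/T^2)=\Theta_1(\tau)\beta(\tau)$, with $\Theta_1$ even and supported in $[-2,2]$. Its Fourier transform is bounded by $C\|\Theta\|_{C^{d+2}}(1+|t|)^{-d-2}$. Fourier inversion gives the second bound. ∎
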